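\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Sharp regularity of $1D$ vectorial Absolute Minimisers]{Sharp regularity and $W^{2,q}$ approximation of $1D$ vectorial Absolute Minimisers in $L^\infty$}
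\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the functional $\|\sL(\cdot,u,\D u)\|_{L^\infty}$ on maps $u:\Om\subseteq\R\longrightarrow\R^N$, for coercive, strongly level-convex Lagrangians with no radial symmetry. We prove that:

\noindent i) every Absolute Minimiser is $C^{1,1/2}$ and has second derivative in weak $L^2$;

\noindent ii) every Absolute Minimiser is twice differentiable outside a countable set, and solves there the complete Aronsson system in the classical sense;

\noindent iii) under a one-sided growth condition, the minimisers of the $L^m$ functionals obey the same estimates uniformly in $m$, and subconverge to an Absolute Minimiser strongly in $W^{2,q}$ for all $q<2$.

\noindent Examples show that the exponents are optimal, that the exceptional set may be infinite with closure of positive measure, and that subsequences cannot be avoided. This sharpens a theorem of Katzourakis, which provides, for radial Lagrangians, one Absolute Minimiser solving the system in a generalised sense.
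\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Calculus of Variations in $L^\infty$ began with Aronsson's work \cite{A1,A2,A3} on real functions of one variable. This paper concerns the vectorial version of his problem. Let $\Om\subseteq\R$ be a bounded open interval, let $N\geq1$, and let $\sL=\sL(x,\eta,P)$ be a Lagrangian on $\overline\Om\times\R^N\times\R^N$ with values in $[1,\infty)$. We set
\[
E_\infty(u,A):=\esssup_A\,\sL(\cdot,u,\D u),\qquad E_m(u,A):=\int_A\sL(\cdot,u,\D u)^m .
\]
A map $u\in W^{1,\infty}(\Om,\R^N)$ is an \emph{Absolute Minimiser} if
\[
E_\infty(u,\Om')\leq E_\infty(u+\phi,\Om')
\]
for all open $\Om'\Subset\Om$ and all Lipschitz maps $\phi$ vanishing on $\partial\Om'$. The role of the Euler--Lagrange equations is played by the Aronsson system, derived in \cite{K1}. It has a tangential and a normal part:
\begin{equation}\label{system}
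\sL_P\,\D(\sL)=0,\qquad \big(|\sL_P|^2I-\sL_P\otimes\sL_P\big)\big(\D(\sL_P)-\sL_\eta\big)=0 .
\end{equation}
Here $\sL$ and its partial derivatives are evaluated at $(\cdot,u,\D u)$. The normal part is scaled so that its coefficients are continuous. The system degenerates completely where $\sL_P=0$.

For $N=1$, Aronsson \cite{A1,A2} proved existence and $C^1$ regularity of Absolute Minimisers. For $N\geq2$, existence was obtained by Barron--Jensen--Wang \cite{BJW1,BJW2}, and by Abugirda--Katzourakis \cite{AK} for continuous level-convex Lagrangians with power growth. These existence results give Lipschitz maps. The variational characterisations of Ayanbayev--Katzourakis \cite{AyK} assume $C^1$ or $C^2$ regularity from the outset. The recent energy maximum principle of Carano--Katzourakis--Moser \cite{CKM} concerns arbitrary Absolute Minimisers, but not their differentiability. We refer to \cite{AK2} for a current survey.

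The closest result to ours is Theorem 1.1 of Katzourakis \cite{K2}. It treats radial Lagrangians
\begin{equation}\label{radial}
\sL(x,\eta,P)=\sH\Big(x,\eta,\frac12|P-\sV(x,\eta)|^2\Big),
\end{equation}
where $\sH\in C^2$, both $\sH_p$ and $\sH_p+2p\sH_{pp}$ are bounded below by a positive constant, the derivatives of $\sH$ obey growth bounds, and $\sV\in C^1$ is sublinear in $\eta$. For given endpoint data, it produces one Absolute Minimiser with three further properties. This map is a subsequential $W^{1,q}$ limit of minimisers of $E_m$. It is $C^2$ off a closed nowhere dense set, which is not known there to be null. Finally, it is a $\mathcal D$-solution of \eqref{system}, which means that the system is satisfied by the Young measures generated by the difference quotients of $\D u$. Whether Absolute Minimality by itself implies the system is not decided in \cite{K2}.

We show that it does, and in the classical sense outside a countable set. We also remove the radial structure, and determine the optimal regularity and the optimal Sobolev range of convergence. Our hypotheses are as follows.
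\begin{enumerate}
\item[(H1)] $\sL$ and $\sL_P$ are $C^1$ up to the boundary, and $\sL\to\infty$ as $|P|\to\infty$, uniformly for $(x,\eta)$ in compact sets.
\item[(H2)] $\sL_{PP}\,\xi\cdot\xi>0$ whenever $\xi\neq0$ and $\sL_P\cdot\xi=0$.
\item[(H3)] The function $h(x,\eta):=\min_P\sL(x,\eta,P)$ is $C^2$ up to the boundary.
\end{enumerate}
Condition (H2) is a strong form of level-convexity, and it does not force $\sL$ to be convex in $P$. If $\sL\in C^2$, then (H3) follows from (H1)--(H2). We list it separately in order to cover \eqref{radial} with $\sV$ merely $C^1$.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and let $u\in W^{1,\infty}(\Om,\R^N)$ be any Absolute Minimiser. Then:
\begin{enumerate}
\item $u\in W^{2,1}(\Om,\R^N)$ and
\begin{equation}\label{weak}
\big|\{x\in\Om:|\D^2u(x)|>\la\}\big|\leq C\la^{-2},\qquad\la>0,
\end{equation}
where $C$ depends only on $\sL$, $\Om$ and a bound for $\|u\|_{W^{1,\infty}(\Om)}$. In particular, $u\in C^{1,1/2}(\overline\Om,\R^N)$ and $u\in W^{2,q}(\Om,\R^N)$ for all $q<2$.
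\item Let $U$ be the open set $\{x\in\Om:\sL_P(x,u(x),\D u(x))\neq0\}$. At every point of $\Om$, except possibly the countably many endpoints of components of $U$, the map $u$ is twice differentiable and satisfies \eqref{system}.
\item $u$ is $C^2$ off the closed nowhere dense set $\partial U$.
\end{enumerate}
\end{theorem}

For existence we need an a priori bound, which is supplied by the next condition. It places no upper bound on $\sL$ or on its derivatives.
\begin{enumerate}
\item[(H4)] There are $s\geq1$, $C_0>0$ and an increasing function $C_1:[0,\infty)\to(0,\infty)$ such that
\[
|P|\leq C_1(|\eta|)\,\sL(x,\eta,P)^s,\qquad \eta\cdot P\leq C_0(1+|\eta|^2)\,\sL(x,\eta,P)^s .
\]
\end{enumerate}

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H4)} and let $b:\R\longrightarrow\R^N$ be affine. There is $m_0$ such that:
\begin{enumerate}
\item For $m\geq m_0$, the functional $E_m(\cdot,\Om)$ attains its minimum on $W^{1,1}_b(\Om,\R^N)$. All minimisers $u^m$ are $C^2$, are bounded in $W^{1,\infty}(\Om,\R^N)$ independently of $m$, and satisfy \eqref{weak} with a constant independent of $m$.
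\item Every sequence of such minimisers with $m\to\infty$ has a subsequence converging to an Absolute Minimiser $u\in W^{1,\infty}_b(\Om,\R^N)$
\[
\text{strongly in }W^{2,q}(\Om,\R^N)\text{ for every }q<2 .
\]
The convergence also holds in $C^{1,\alpha}(\overline\Om,\R^N)$ for every $\alpha<1/2$, and in $C^2_{\rm loc}(U,\R^N)$.
\end{enumerate}
\end{theorem}

These two theorems contain the one in \cite{K2}. Indeed, for \eqref{radial} the eigenvalues of $\sL_{PP}$ are $\sH_p$ and $\sH_p+2p\sH_{pp}$, we have $h=\sH(\cdot,\cdot,0)$, and $\sL\geq1+c|P-\sV|^2$ for some $c>0$. Hence (H1)--(H3) hold, and (H4) holds with $s=1$ as soon as
\begin{equation}\label{onesided}
\eta\cdot\sV(x,\eta)\leq C(1+|\eta|^2).
\end{equation}
The operator in \cite{K2} is the first expression in \eqref{system} plus $1/\sH_p$ times the second. Moreover, a solution which is twice differentiable a.e.\ is a $\mathcal D$-solution \cite[Section 3]{K2}.

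Section \ref{sec7} shows that the conclusions are sharp, already for smooth Lagrangians of the class in \cite{K2}. One cannot take $q=2$ in either theorem, nor $\alpha=1/2$ in Theorem \ref{thm2}. Second derivatives may fail to exist at infinitely many points, and the set near which $u$ is not $C^2$ may have positive measure. The full sequence $(u^m)$ may diverge even when each $u^m$ is unique. Furthermore, $W^{2,1}$ regularity is lost if (H3) is relaxed to $h\in C^{1,\alpha}$ for all $\alpha<1$, or if (H2) fails at the minimum in $P$. Regularity of class $C^1$ survives under much weaker hypotheses (Proposition \ref{propC1}). We make no claim that solutions of \eqref{system} are Absolute Minimisers.

The proofs rest on one ODE for the momentum $\sL_P(\cdot,u,\D u)$, which covers both $L^m$ minimisers and Absolute Minimisers. For the latter we obtain it from a multiplier rule. This part follows ideas of Aronsson: in the scalar case he showed that a minimiser is smooth, with constant energy, when its energy lies above $h$ \cite{A3}, and he brought adjoint arcs into such minimax problems in \cite{A4}. Our main work is the analysis near the zeros of the momentum. In the model case $\sL=2-g(x)+P^2$ with $\D u=\sqrt g$, the bound \eqref{weak} reduces to the weak $L^2$ estimate for derivatives of square roots, due to Ghisi--Gobbino \cite{GG}. In general there is no fixed function of which $\D u$ is a root, and we argue with the ODE directly. Approximation by $L^m$ problems goes back to Aronsson and was developed in \cite{BJW1,BJW2,K2}.

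We end with the application that motivates \cite{K2}. In variational Data Assimilation one uses
\[
\sL(x,\eta,P)=1+\frac12|k(x)-K(\eta)|^2+\frac12|P-\sV(x,\eta)|^2,
\]
where $\sV$ is a law of motion, $K$ an observation map and $k$ the measured signal. Our results apply when $k,K\in C^2$ and $\sV\in C^1$ satisfies \eqref{onesided}. This allows linear dynamics, and also quadratic fields with an energy inequality, such as Galerkin truncations of the Euler and Navier--Stokes equations. Both classes are excluded by sublinear growth.

\section{Basics and a normalisation}

Given a map $u$, we write
\[
e:=\sL(\cdot,u,\D u),\qquad w:=\sL_P(\cdot,u,\D u),\qquad a:=\sL_\eta(\cdot,u,\D u),\qquad\rho:=|w|,
\]
and $\theta:=w/\rho$ where $\rho>0$. Thus $e$ always denotes the energy density. Closed balls centred at the origin are denoted by $B_R$. Positive constants $c,C$ may change between occurrences.

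We will use that an Absolute Minimiser $u$ also minimises $E_\infty(\cdot,\Om)$ for its endpoint values. To see this, add to a competitor the affine map that makes it agree with $u$ on the boundary of an interval $\Om'\Subset\Om$. This affine map tends to zero as $\Om'$ exhausts $\Om$.

\begin{lemma}\label{convexify}
Assume {\rm(H1)--(H2)} and let $R>0$. For all large $k$, the matrix $(\sL^k)_{PP}$ is positive definite on $\overline\Om\times B_R\times B_R$.
\end{lemma}

\begin{proof}
We have
\[
(\sL^k)_{PP}\,\xi\cdot\xi=k\sL^{k-1}\Big(\sL_{PP}\,\xi\cdot\xi+(k-1)\sL^{-1}(\sL_P\cdot\xi)^2\Big).
\]
The set of $(x,\eta,P,\xi)$ with $|\eta|,|P|\leq R$, $|\xi|=1$ and $\sL_{PP}\,\xi\cdot\xi\leq0$ is compact. By (H2), $|\sL_P\cdot\xi|$ is bounded away from zero on it.
\end{proof}

It follows that
\begin{equation}\label{pseudo}
P\neq Q,\quad\sL(x,\eta,Q)\leq\sL(x,\eta,P)\quad\Longrightarrow\quad\sL_P(x,\eta,P)\cdot(Q-P)<0 .
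\end{equation}
Hence $\sL(x,\eta,\cdot)$ has exactly one critical point $\sV(x,\eta)$, which is its minimum point. By the implicit function theorem, $\sV$ is $C^1$. Also, $h_x$ and $h_\eta$ are the values of $\sL_x$ and $\sL_\eta$ at $P=\sV$. In particular $h\in C^2$ if $\sL\in C^2$.

Fix $R$ such that the maps under consideration satisfy $|u|,|\D u|\leq R$. Choose $R'\geq R$ with $|\sV|\leq R'$ on $\overline\Om\times B_R$, and set
\[
\mK:=\overline\Om\times B_R\times B_{R'} .
\]
Replacing $\sL$ by $\sL^k$ and $m$ by $m/k$ preserves the hypotheses, the minimisers of both kinds and the set $U$. It multiplies each equation in \eqref{system} by a positive function. By Lemma \ref{convexify}, \emph{we may therefore assume that $\sL_{PP}$ is positive definite on $\mK$}, and we do so in Sections \ref{sec3} and \ref{sec5} and in the proof of Theorem \ref{thm2}.

Then $|\sL_P|$ is comparable to $|P-\sV|$ on $\mK$. The map $(x,\eta,P)\mapsto(x,\eta,\sL_P)$ is injective on $\mK$ and is a local $C^1$ diffeomorphism. Consequently, for $u\in C^1$, the derivative $\D u$ is absolutely continuous, or $C^1$, or differentiable at a given point, if and only if $w$ is. In each case,
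\begin{equation}\label{D2u}
\D^2u=G\big(\D w-\sL_{Px}-\sL_{P\eta}\D u\big),\qquad G:=\sL_{PP}(\cdot,u,\D u)^{-1}.
\end{equation}

\section{The fundamental equations in $L^m$ and in $L^\infty$}\label{sec3}

Throughout this section we assume (H1)--(H3).

\begin{definition}\label{defext}
Let $0\leq\e\leq1$. A map $u\in C^1(\Om,\R^N)$ with $|u|,|\D u|\leq R$ is an \emph{$\e$-extremal} if it is $C^2$ on the open set $U_\e:=\{\e+\rho^2>0\}$ and there is $\sigma\in C^0(U_\e)$ such that
\begin{equation}\label{ext}
\D w=a-\sigma w,\qquad \D e=\e e\sigma\qquad\text{on }U_\e .
\end{equation}
\end{definition}

Note that $U_0=U$, whereas $U_\e=\Om$ for $\e>0$. For $m\geq2$, a $C^2$ solution of the Euler--Lagrange system
\begin{equation}\label{EL}
\D(e^{m-1}w)=e^{m-1}a
\end{equation}
satisfies \eqref{ext} with $\e=1/(m-1)$ and $\sigma=(m-1)\D e/e$. We will see that Absolute Minimisers are $0$-extremals.

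The behaviour of an extremal near the zeros of $w$ is governed by
\[
\beta:=(h_x+h_\eta\cdot\sV)(\cdot,u).
\]
By (H3), this function is $C^1$ and $|\beta|+|\D\beta|\leq C$.

\begin{lemma}\label{lemsigma}
There are a continuous function $\sR$ on $\mK$ and a bounded modulus of continuity $\omega$, with $|\sR|\leq|\sL_P|\,\omega(|\sL_P|)$, such that every $\e$-extremal satisfies
\begin{equation}\label{sigma}
\sigma\,(\e e+Gw\cdot w)=\beta+2Gw\cdot a+\sR(\cdot,u,\D u)\qquad\text{on }U_\e .
\end{equation}
Moreover, for $t:=\beta\rho/(\e+\rho^2)$ we have
\begin{equation}\label{tbounds}
|\D w|\leq C(1+|t|)\ \text{ on }U_\e,\qquad -\sgn(t)\,\D\rho\geq c|t|-C\ \text{ on }\{\rho>0\},
\end{equation}
with $c,C$ independent of $\e$ and $u$.
\end{lemma}

\begin{proof}
Let $T:=\sL_x+\sL_\eta\cdot P$. By (H1) and Schwarz's theorem, $T$ has the continuous $P$-derivative $T_P=\sL_{Px}+\sL_{P\eta}P+\sL_\eta$. Using \eqref{D2u} and \eqref{ext}, we find
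\[
\e e\sigma=\D e=T+w\cdot\D^2u=T-Gw\cdot T_P+2Gw\cdot a-\sigma\,Gw\cdot w .
\]
Since $T(x,\eta,\sV)=h_x+h_\eta\cdot\sV$, this is \eqref{sigma} with
\[
\sR:=T-T(x,\eta,\sV)-\sL_{PP}^{-1}\sL_P\cdot T_P .
\]
First order Taylor expansions at $P$ give, uniformly on $\mK$,
\[
T-T(x,\eta,\sV)=T_P\cdot(P-\sV)+o(|P-\sV|),\qquad \sL_P=\sL_{PP}(P-\sV)+o(|P-\sV|).
\]
Hence $\sR=o(|\sL_P|)$, as claimed.

Finally, $\e e+Gw\cdot w$ is comparable to $\e+\rho^2$. So \eqref{sigma} gives $\sigma\rho=\kappa t+O(1)$ with $c\leq\kappa\leq C$. Now \eqref{tbounds} follows from $\D w=a-\sigma w$ and $\D\rho=a\cdot\theta-\sigma\rho$.
\end{proof}

We will twice freeze the coefficients at a point $z_0=(x_0,\eta_0,\sV(x_0,\eta_0))$ of $\mK$. A linear change of coordinates in the target transforms $w$ and $a$ by the same invertible matrix. It leaves $e$, $\beta$, $\sigma$ and the minimality notions unchanged. So, at the cost of changing constants, we may suppose that $\sL_{PP}(z_0)=I$. We set $a_0:=\sL_\eta(z_0)$ and $e_0:=\sL(z_0)$.

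\begin{lemma}\label{frozen}
Suppose that $\sL_{PP}(z_0)=I$ and $0<\de<1$. There is a neighbourhood $\mathcal N$ of $z_0$ such that, for any $\e$-extremal and at any point of $U_\e$ where $(\cdot,u,\D u)\in\mathcal N$, we have $|a-a_0|\leq\de$ and
\begin{equation}\label{model}
\Big|\D w-a_0+\frac{\beta+2a_0\cdot w}{\e e_0+\rho^2}\,w\Big|\leq C\de\,(1+|\D w|).
\end{equation}
The constant $C$ does not depend on $\de$, $\e$ or $u$.
\end{lemma}

\begin{proof}
Choose $\mathcal N$ so that $|a-a_0|$, $|G-I|$, $|e/e_0-1|$ and $\omega(\rho)$ are all at most $\de$ there. By \eqref{sigma},
\[
\big|\sigma(\e e_0+\rho^2)-\beta-2a_0\cdot w\big|\leq C\de\rho+\de|\sigma|(\e e_0+\rho^2).
\]
Multiply by $\rho/(\e e_0+\rho^2)$ and use $\sigma w=a-\D w$.
\end{proof}

\section{Absolute Minimisers are extremals}

We begin with first order regularity, which requires very little of $\sL$.

\begin{proposition}\label{propC1}
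Suppose only that $\sL$ is $C^1$, is coercive as in {\rm(H1)}, and satisfies \eqref{pseudo}. Then every Absolute Minimiser $u$ belongs to $C^1(\Om,\R^N)$. Near each point of $U$, the function $e$ is constant and there is a continuous $\mu>0$ with $\D(\mu w)=\mu a$.

If {\rm(H1)--(H2)} hold, then $u\in C^2(U,\R^N)$ and $u$ is a $0$-extremal.
\end{proposition}

\begin{proof}
Under the weaker assumptions, $h$ is continuous, and $\sL_P$ vanishes only at the unique minimum point $\sV$. For Lipschitz $\phi$ we have, uniformly as $\tau\to0$,
\begin{equation}\label{taylor}
\sL(\cdot,u+\tau\phi,\D u+\tau\D\phi)=e+\tau(w\cdot\D\phi+a\cdot\phi)+o(\tau).
\end{equation}

\step1 Let $J=(x_1,x_2)\Subset\Om$ be an interval for which
\begin{equation}\label{above}
E:=E_\infty(u,J)>\max_{\overline J}h(\cdot,u).
\end{equation}
Fix $0<\de<E-\max_{\overline J}h(\cdot,u)$ and let $S:=J\cap\{e>E-\de\}$. By compactness, $|w|\geq c>0$ a.e.\ on $S$. Define a bounded matrix field $B$ on $J$ by
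\[
B\xi:=-|w|^{-2}(a\cdot\xi)\,w\ \text{ on }S,\qquad B:=0\ \text{ on }J\setminus S,
\]
and let $\Phi$ be a fundamental matrix of $\D\Phi=B\Phi$. For $f\in L^\infty(J,\R^N)$, the Lipschitz map $\phi:=\Phi\int_{x_1}^{\,\cdot}\Phi^{-1}f$ solves $\D\phi=B\phi+f$. Therefore
\[
w\cdot\D\phi+a\cdot\phi=w\cdot f\quad\text{a.e. on }S.
\]
If $\esssup_Sw\cdot f<0$ and $\phi(x_2)=0$, then \eqref{taylor} gives $E_\infty(u+\tau\phi,J)<E$ for small $\tau>0$, which is impossible. Thus the non-empty convex set
\[
\Big\{\int_J\Phi^{-1}f\ :\ \esssup_S\,w\cdot f<0\Big\}\subseteq\R^N
\]
does not contain the origin. So it lies in a half-space $\{y:\xi\cdot y\leq0\}$ with $\xi\neq0$. The map $p:=(\Phi^{-1})^\top\xi$ is Lipschitz, vanishes nowhere on $\overline J$, and solves $\D p=-B^\top p$. Approximating $f$ by $f-\tau w$, we get
\[
\int_Jp\cdot f\leq0\qquad\text{whenever }w\cdot f\leq0\text{ a.e. on }S.
\]
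The choice $f=\chi_{J\setminus S}\,p$ shows that $|J\setminus S|=0$. The choice $f=p-(p\cdot\theta)\theta$ shows that $p=\mu w$ a.e., for a scalar function $\mu$. The choice $f=-\chi_{\{\mu<0\}}w$ shows that $\mu\geq0$. As $\de$ can be taken arbitrarily small, we conclude that a.e.\ on $J$
\begin{equation}\label{mult}
e=E,\qquad p=\mu w,\qquad\D p=\mu a,\qquad c\leq\mu\leq C,\qquad|w|\geq c .
\end{equation}

\step2 Consider the map
\[
\Xi(x,\eta,P,\mu):=\big(x,\eta,\mu\sL_P(x,\eta,P),\sL(x,\eta,P)\big)
\]
on the set $\{\sL_P\neq0,\ \mu>0\}$. It is injective. Indeed, if two points with $P_1\neq P_2$ had the same image $(x,\eta,p,E)$, then \eqref{pseudo} would give both $p\cdot(P_2-P_1)<0$ and $p\cdot(P_1-P_2)<0$.

By \eqref{mult}, the curve $(\cdot,u,\D u,\mu)$ lies a.e.\ in a compact subset of the domain of $\Xi$, and its image is the continuous curve $(\cdot,u,p,E)$. Hence $\D u$ and $\mu$ have continuous representatives on $\overline J$. So $u$ and $p$ are $C^1$, and \eqref{mult} holds everywhere on $J$.

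Under (H1)--(H2), $\Xi$ is a local $C^1$ diffeomorphism, because the matrix
\[
\begin{pmatrix}\mu\sL_{PP}&\sL_P\\ \sL_P^\top&0\end{pmatrix}
\]
is invertible. Then $\D u$ and $\mu$ are $C^1$, and \eqref{ext} holds on $J$ with $\e=0$ and $\sigma=\D\mu/\mu$.

\step3 Let $x_0\in\Om$. If $x_0$ lies in an interval satisfying \eqref{above}, then Steps 1--2 apply near $x_0$. Otherwise, $E_\infty(u,J)\leq\max_{\overline J}h(\cdot,u)$ for all intervals $J\Subset\Om$ containing $x_0$. In that case every essential cluster value $P$ of $\D u$ at $x_0$ satisfies $\sL(x_0,u(x_0),P)\leq h(x_0,u(x_0))$, and so equals $\sV(x_0,u(x_0))$.

Thus $\D u$ has an essential limit at every point of $\Om$, whence $u\in C^1(\Om,\R^N)$. In the second case $w(x_0)=0$, so every point of $U$ falls under the first case.
\end{proof}

The following consequence of minimality is not contained in \eqref{ext}. It prevents the momentum from oscillating near a zero at which $a\neq0$.

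\begin{lemma}\label{sign}
In the setting of Proposition \ref{propC1}, let $u$ be an Absolute Minimiser, and suppose that $\xi\in\R^N$ satisfies $\xi\cdot a>0$ on $[x_1,x_2]\subseteq\Om$, where $x_1<x_2$. Then it is impossible that $\xi\cdot w(x_1)>0>\xi\cdot w(x_2)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Take $d>0$ so small that $\xi\cdot w\geq c$ on $[x_1,x_1+d]$ and $\xi\cdot w\leq-c$ on $[x_2-d,x_2]$. Let
\[
\phi(x):=-\min\{x-x_1,\,x_2-x,\,d\}\,\xi .
\]
Then $w\cdot\D\phi+a\cdot\phi$ is at most $-c$ on these two intervals, and equals $-d\,\xi\cdot a$ between them. By \eqref{taylor}, this contradicts minimality on $(x_1,x_2)$.
\end{proof}

\section{Existence and integrability of second derivatives}\label{sec5}

We now prove the main estimate. Its uniformity in $\e$ makes it applicable to both theorems.

\begin{proposition}\label{propweak}
Assume {\rm(H1)--(H3)}. Every $\e$-extremal belongs to $W^{2,1}(\Om,\R^N)$ and satisfies \eqref{weak} and
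\[
|\D u(x)-\D u(y)|\leq C|x-y|^{1/2},\qquad x,y\in\Om,
\]
with $C$ depending only on $\sL$, $\Om$ and $R$.
\end{proposition}

\begin{proof}
\step1 We first show that $|\{x\in U_\e:t(x)>\la\}|\leq C\la^{-2}$. As $\Om$ is bounded, we may assume that $\la$ is large. Fix $\zeta\in C^1_c((1/2,4))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[1,2]$. For $d>0$, set
\[
\Lambda:=\big\{y>0:\ 2dy>\la(\e+y^2)\big\}\subseteq(0,2d/\la).
\]
If $d\leq\beta\leq2d$ and $t>\la$, then $\rho\in\Lambda$. Conversely, if $\beta>d/2$ and $\rho\in\Lambda$, then $t>\la/4$, and so $\D\rho\leq-c\la$ by \eqref{tbounds}.

Take $\vartheta\in C^0_c(\Lambda)$ with $0\leq\vartheta\leq1$, and let $\Theta(y):=\int_0^y\vartheta$. Then $0\leq\Theta\leq2d/\la$. Since $\Theta$ vanishes near zero, $\Theta(\rho)$ is $C^1$ on all of $\Om$. On any interval $J\Subset\Om$, integration by parts gives
\[
c\la\int_J\zeta(\beta/d)\,\vartheta(\rho)\leq-\int_J\zeta(\beta/d)\,\D\big(\Theta(\rho)\big)\leq\frac{2d}\la+\frac C\la\int_{\{d/2<\beta<4d\}}|\D\beta| .
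\]
Letting $\vartheta$ increase to $\chi_\Lambda$ and $J$ to $\Om$, we obtain
\[
\big|\{t>\la,\ d\leq\beta\leq2d\}\big|\leq\frac C{\la^2}\bigg(d+\int_{\{d/2<\beta<4d\}}|\D\beta|\bigg).
\]
We sum over those $d=2^j$, $j\in\mathbb Z$, with $d\leq\sup|\beta|$. Each point belongs to at most three of the sets $\{d/2<\beta<4d\}$, so
\[
|\{t>\la\}|\leq\frac C{\la^2}\bigg(\sup_\Om|\beta|+\int_\Om|\D\beta|\bigg)\leq\frac C{\la^2}.
\]
The set $\{t<-\la\}$ is treated in the same way, with $-\beta$ in place of $\beta$ and with $\D\rho\geq c\la$. By \eqref{tbounds}, we conclude that
\begin{equation}\label{weakw}
\big|\{x\in U_\e:|\D w(x)|>\la\}\big|\leq C\la^{-2},\qquad\la>0.
\end{equation}

\step2 In particular, $\D w$ is integrable on $U_\e$. For $x<y$ in $\Om$ we have
\[
|w(y)-w(x)|\leq\int_{(x,y)\cap U_\e}|\D w| .
\]
This is clear if $[x,y]\subseteq U_\e$. Otherwise, integrate from $x$ to the first zero of $w$ in $[x,y]$, and from the last zero to $y$. Thus $w$ is absolutely continuous, and $\D w=0$ a.e.\ off $U_\e$. Now \eqref{weak} follows from \eqref{D2u} and \eqref{weakw}. Finally,
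\[
\int_x^y|\D^2u|\leq\int_0^\infty\min\{y-x,C\la^{-2}\}\,d\la=2\sqrt{C(y-x)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Item (1) follows from Propositions \ref{propC1} and \ref{propweak}. The map $u$ is $C^2$ on $U$. It is also $C^2$ on the interior of $\Om\setminus U$, where $\D u=\sV(\cdot,u)$. This proves item (3).

On $U$, the system \eqref{system} follows from \eqref{ext} with $\e=0$. Off $U$, it holds wherever $u$ is twice differentiable, because $w=0$ there. To prove item (2), it remains to consider a point $x_0\in\Om\setminus U$ which is not an endpoint of a component of $U$. Such a point is a limit of zeros of $w$ from both sides. We will show that $\D w(x_0)=0$.

The hypotheses are invariant under reflection of the variable $x$, so it suffices to treat the right derivative. We translate so that $x_0=0$, and we may assume that $w$ does not vanish identically on any interval $(0,r)$.

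\step1 There are components $(x_1,x_2)$ of $U$ with $0<x_1<x_2$ and $x_2$ arbitrarily small. On such a component $t=\beta/\rho$, while $\rho(x_1)=\rho(x_2)=0$. If $\beta(x_1)>0$, then \eqref{tbounds} gives $\D\rho<0$ just to the right of $x_1$, which is absurd. So $\beta(x_1)\leq0$, and similarly $\beta(x_2)\geq0$. Hence zeros of $\beta$ accumulate at $0$, and
\[
\beta(0)=\D\beta(0)=0 .
\]

\step2 We freeze coefficients at $z_0=(0,u(0),\D u(0))$. Given a small $\de>0$, choose a zero $r>0$ of $w$ so small that, on $(0,r)$, Lemma \ref{frozen} applies and $|\beta(x)|\leq\de x$. Where $\rho>\sqrt\de\,x$ we have $|\beta|/\rho\leq\sqrt\de$, and thus $|\D w|\leq C$ by \eqref{tbounds}. Therefore \eqref{model} yields
\begin{equation}\label{cycloid}
\big|\D w-a_0+2(a_0\cdot\theta)\theta\big|\leq C_*\sqrt\de\qquad\text{on }(0,r)\cap\{\rho>\sqrt\de\,x\},
\end{equation}
with $C_*$ independent of $\de$ and $r$.

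Suppose that $a_0=0$. The function $\rho-(C_*+1)\sqrt\de\,x$ is non-positive at $0$ and at $r$. By \eqref{cycloid}, its derivative is negative wherever it is positive, so it has no positive maximum. Thus $\rho\leq(C_*+1)\sqrt\de\,x$ on $(0,r)$.

\step3 Suppose that $a_0\neq0$. Since $a_0\cdot a>0$ near $0$, Lemma \ref{sign} shows that either $a_0\cdot w\geq0$ on a right neighbourhood of $0$, or $a_0\cdot w\leq0$ on such a neighbourhood. After decreasing $r$, we may choose $\nu=\pm a_0/|a_0|$ so that $\nu\cdot w\geq0$ on $(0,r)$. Set
\[
\Psi:=\rho-\frac12\,\nu\cdot w,\qquad\text{so that}\quad\frac\rho2\leq\Psi\leq\rho .
\]
Where $\Psi>\sqrt\de\,x$, the estimate \eqref{cycloid} gives
\[
\D\Psi=\Big(\theta-\frac\nu2\Big)\cdot\D w=\mp|a_0|\Big(\frac12+\nu\cdot\theta-(\nu\cdot\theta)^2\Big)+O(\sqrt\de).
\]
Because $0\leq\nu\cdot\theta\leq1$, the bracket is at least $1/2$. Hence $|\D\Psi|>\sqrt\de$ at such points, if $\de$ is small. So $\Psi-\sqrt\de\,x$ has no positive maximum in $(0,r)$. It is non-positive at $0$ and at $r$, and we infer that $\rho\leq2\sqrt\de\,x$ on $(0,r)$.

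In both cases $w(x)=o(x)$ as $x\downarrow0$, which completes the proof.
\end{proof}

\section{Existence of Absolute Minimisers and strong approximation}

As there is no upper growth condition, we first show that large slopes can be removed from any competitor.

\begin{lemma}\label{lemLm}
Under the assumptions of Theorem \ref{thm2}, there are $m_0$ and $R$ such that, for $m\geq m_0$, the functional $E_m(\cdot,\Om)$ has a minimiser in $W^{1,1}_b(\Om,\R^N)$. Every minimiser satisfies $|u|,|\D u|\leq R$ and is a $C^2$ solution of \eqref{EL}.
\end{lemma}

\begin{proof}
\step1 Let $M:=E_\infty(b,\Om)$ and $m\geq s$. Consider any $v\in W^{1,1}_b(\Om,\R^N)$ with $E_m(v,\Om)\leq M^m|\Om|$, and write $e_v:=\sL(\cdot,v,\D v)$. H\"older's inequality gives $\int_\Om e_v^s\leq M^s|\Om|$. By (H4),
\[
\D\log(1+|v|^2)\leq2C_0\,e_v^s .
\]
Hence $|v|\leq R_0$, with $R_0$ independent of $m$ and $v$. Fix $L\geq2M$ such that $\sL\leq L/2$ on $\overline\Om\times B_{R_0+1}\times B_1$, and set
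\[
A:=\{e_v>L\},\qquad Y:=\int_Ae_v^m,\qquad\Delta:=\int_A|\D v| .
\]
By (H4) again, and since $Y\leq M^m|\Om|$,
\begin{equation}\label{Delta}
\Delta\leq CL^{-m}Y\leq C2^{-m},
\end{equation}
where $C$ does not depend on $m$ or $v$.

\step2 Define $\tilde v$, with the same endpoint values as $v$, by
\[
\D\tilde v:=\chi_{\Om\setminus A}\,\D v+\frac1{|\Om|}\int_A\D v .
\]
Then $|\tilde v-v|\leq2\Delta$. For large $m$ we have $2\Delta\leq1$ and $\Delta\leq|\Om|$, and so
\[
|\tilde v|,\ |\D\tilde v|\leq R:=1+\max\{R_0,\,C_1(R_0)L^s\}.
\]
On $A$ we have $e_{\tilde v}\leq L/2\leq e_v/2$. Off $A$ we use that $\log\sL$ is Lipschitz on $\overline\Om\times B_R\times B_R$ and that $m\Delta$ is bounded. This gives
\[
e_{\tilde v}^m\leq e_v^m\exp(Cm\Delta)\leq e_v^m(1+Cm\Delta).
\]
By \eqref{Delta} and $M\leq L/2$, it follows that for large $m$
\[
E_m(\tilde v,\Om)-E_m(v,\Om)\leq-Y+2^{-m}Y+Cm\Delta M^m\leq-Y\big(1-Cm2^{-m}\big)\leq-\frac Y2 .
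\]

\step3 Thus the infimum of $E_m$ equals its infimum over the weakly* compact class of maps with $|v|,|\D v|\leq R$. For large $m$, Lemma \ref{convexify} shows that $(\sL^m)_{PP}>0$ on $\overline\Om\times B_R\times B_R$. So $E_m$ is weakly* lower semicontinuous on this class (see e.g.\ \cite{Da}), and a minimiser exists. By Step 2, every minimiser $u$ has $Y=0$, and hence $u=\tilde u$.

Being Lipschitz, $u$ solves \eqref{EL} weakly, so $e^{m-1}w$ has a Lipschitz representative. The map $(x,\eta,P)\mapsto(x,\eta,(\sL^m)_P)$ is injective on $\overline\Om\times B_R\times B_R$ and is a local $C^1$ diffeomorphism. Therefore $\D u$ is continuous. Then $e^{m-1}w$ is $C^1$ by \eqref{EL}, and hence so is $\D u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We fix $R$ as in Lemma \ref{lemLm} and make the normalisation of Section 2. Each $u^m$ is an $\e$-extremal with $\e=1/(m-1)$, so item (1) follows from Proposition \ref{propweak}. The uniform $C^{1,1/2}$ bound gives a subsequence along which $u^m\to u$ in $C^1(\overline\Om,\R^N)$. We mark the quantities associated with $u^m$ by a subscript $m$. Note that $\beta_m\to\beta$ in $C^1(\overline\Om)$.

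\step1 \emph{The limit is an Absolute Minimiser.} It suffices to consider an interval $J\Subset\Om$. Let $v$ be Lipschitz with $v=u$ on $\partial J$. Let $v^m$ be $v$ plus the affine map for which $v^m=u^m$ on $\partial J$. Then $v^m\to v$ in $W^{1,\infty}(J,\R^N)$, and by minimality
\[
\|e_m\|_{L^m(J)}\leq|J|^{1/m}E_\infty(v^m,J).
\]
Since $e_m\to e$ uniformly, we get $E_\infty(u,J)\leq E_\infty(v,J)$.

In particular, $u$ is a $0$-extremal. By \eqref{sigma}, $\sigma_m\to\sigma$ locally uniformly on $U$. By \eqref{ext} and \eqref{D2u}, $u^m\to u$ in $C^2_{\rm loc}(U,\R^N)$.

\step2 \emph{Reduction to a local estimate.} Let $Z:=\Om\setminus U$, and recall that $\D w=0$ a.e.\ on $Z$. We will prove that
\begin{equation}\label{goal}
\int_Z|\D w_m|\longrightarrow0 .
\end{equation}
Together with Step 1, this gives $\D w_m\to\D w$ in measure. By \eqref{weakw} and Vitali's theorem, the convergence then holds in $L^q$ for all $q<2$. The theorem follows from \eqref{D2u} and the Sobolev embedding.

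By \eqref{weakw}, we may assume that $|\D w_m|\rightharpoonup g$ weakly in $L^{3/2}(\Om)$. So \eqref{goal} amounts to $g=0$ a.e.\ on $Z$. Almost every $x_0\in Z$ is a Lebesgue point of $g$, satisfies $\D w(x_0)=0$, and has either $\beta(x_0)\neq0$ or $\D\beta(x_0)=0$. Fix such a point and freeze coefficients at $z_0=(x_0,u(x_0),\D u(x_0))$. From now on constants may depend on $x_0$, but not on $\de$, $r$ or $m$.

Let $\de>0$ be small. For all sufficiently small $r\in(0,1)$, and then all sufficiently large $m$, the following hold on $J:=(x_0-r,x_0+r)$. Lemma \ref{frozen} applies to $u^m$, we have $\rho_m<\bar\rho:=\de^3r$, and
\begin{equation}\label{alt}
\text{either}\quad|\beta_m|\geq\frac12|\beta(x_0)|>0\ \text{ on }J,\qquad\text{or}\quad|\D\beta_m|\leq\de\ \text{ on }J .
\end{equation}
We claim that
\begin{equation}\label{local}
\int_J|\D w_m|\leq C\sqrt\de\,r .
\end{equation}
Letting $m\to\infty$, then $r\to0$ and then $\de\to0$, this gives $g(x_0)=0$. In the proof of \eqref{local} we drop the subscript $m$.

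\step3 \emph{The direction of $w$.} Where $\rho>0$, set
\[
\psi:=a_0\cdot\theta,\qquad n:=|a_0-\psi\theta|=(|a_0|^2-\psi^2)^{1/2},
\]
and let $n:=0$ elsewhere. By \eqref{ext}, the component of $\D w$ normal to $\theta$ is $\rho\,\D\theta=a-(a\cdot\theta)\theta$. Also, $\D w=0$ a.e.\ on $\{\rho=0\}$. Hence
\begin{equation}\label{split}
|\D w|\leq|\D\rho|+n+\de\qquad\text{a.e. on }J.
\end{equation}
If $a_0=0$, then $n=0$, and we put $J^+:=J$ and $J^-:=\emptyset$.

If $a_0\neq0$, we take $\de<|a_0|/2$. At a zero of $a_0\cdot w$, the derivative of this function is $a_0\cdot a>0$. So there is at most one such zero, and the sets $J^\pm:=J\cap\{\pm a_0\cdot w>0\}$ are intervals, possibly empty, which cover $J$ up to a point. On them,
\[
\rho\,\D\psi=(a_0-\psi\theta)\cdot a\geq n^2-\de n .
\]
Thus $\D\psi\geq2\de^2/\bar\rho$ wherever $n>2\de$, that is, wherever $|\psi|<\psi_*:=(|a_0|^2-4\de^2)^{1/2}$. Integrating the derivative of the truncation of $\psi$ at the levels $\pm\psi_*$, we find
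\[
\big|J^\pm\cap\{n>2\de\}\big|\leq|a_0|\,\bar\rho/\de^2=|a_0|\de r .
\]
In both cases, therefore,
\begin{equation}\label{nsmall}
\int_Jn\leq C\de r .
\end{equation}

\step4 \emph{The length of $w$.} Set $\alpha:=|a_0|+\sqrt\de$ and $\gamma:=\e e_0>0$. On $J^\pm\cap\{\rho>0\}$ we have $|\psi\mp\alpha|\leq n+\sqrt\de$. Taking the component of \eqref{model} along $\theta$, we obtain a.e.\ on $J^\pm$
\begin{equation}\label{radialode}
\pm\D\rho=F+\mathcal E,\qquad F:=\frac{\alpha(\gamma-\rho^2)\mp\beta\rho}{\gamma+\rho^2},
\end{equation}
where
\[
|\mathcal E|\leq n+\sqrt\de+C\de(1+|\D w|).
\]
This remains true a.e.\ on $J^\pm\cap\{\rho=0\}$. Indeed, that set is empty unless $a_0=0$, and then $F=\sqrt\de$ and $\D\rho=0$ a.e.\ on it.

As a polynomial in $\rho$, the numerator of $F$ has one negative root and one positive root. The latter is
\[
\rho_*:=\frac{\mp\beta+\sqrt{\beta^2+4\alpha^2\gamma}}{2\alpha},
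\]
and it satisfies
\[
|\D\rho_*|=\frac{\rho_*|\D\beta|}{\sqrt{\beta^2+4\alpha^2\gamma}}\leq|\D\beta|\min\Big\{\frac1\alpha,\frac{\rho_*}{|\beta|}\Big\}.
\]
Let $\hat\rho:=\min\{\rho_*,\bar\rho\}$. In the first case of \eqref{alt} we get $|\D\hat\rho|\leq C\bar\rho$, and in the second $|\D\hat\rho|\leq\de/\alpha$. In either case, $|\D\hat\rho|\leq C\sqrt\de$ a.e.

Since $\rho<\bar\rho$, we have $\sgn(F)=\sgn(\hat\rho-\rho)$. So \eqref{radialode} gives, a.e.\ on $J^\pm$,
\[
|F|=\sgn(\hat\rho-\rho)\,(\pm\D\rho-\mathcal E)\leq\mp\D|\hat\rho-\rho|+|\D\hat\rho|+|\mathcal E| .
\]
Integrating and using $|\hat\rho-\rho|\leq\bar\rho$, we arrive at
\[
\int_{J^\pm}|\D\rho|\leq\bar\rho+C\sqrt\de\,r+2\int_{J^\pm}|\mathcal E| .
\]
Together with \eqref{split} and \eqref{nsmall}, this yields
\[
\int_J|\D w|\leq C\sqrt\de\,r+C\de\int_J|\D w| .
\]
For small $\de$ the last term can be absorbed. This proves \eqref{local}, and with it the theorem.
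\end{proof}

\section{Sharpness of the results}\label{sec7}

In all the examples $N=1$ and $\Om=(-1,1)$. Except in Example \ref{ex3}, the Lagrangians are smooth, are of the form \eqref{radial} with $\sV=0$, and satisfy (H1)--(H4).

\begin{example}[The exponents]\label{ex1}
Let $\sL=2+x+P^2$, with $u(-1)=0$ and $u(1)=2/3$. For any Absolute Minimiser, $\D u$ is continuous and $x+(\D u)^2$ is constant on each component of $U=\{\D u\neq0\}$. Thus no component has its left endpoint in $\Om$, and $\D u=\pm\sqrt{(c-x)_+}$ for some constant $c$. The boundary data force
\[
\D u(x)=\sqrt{(-x)_+}\,.
\]
So the unique Absolute Minimiser is not in $W^{2,2}$, nor in $C^{1,\alpha}$ for any $\alpha>1/2$. Since $u^m$ is $C^2$, the $C^{0,1/2}$ seminorm of $\D u^m-\D u$ is at least $1$ for every $m\geq m_0$.
\end{example}

The next two examples use the following observation. Let $f:\overline\Om\to[-1,1]$ be continuous, let $k\in\{2,4\}$, and set
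\begin{equation}\label{family}
\sL=2-f(x)^k+P^k,\qquad u(x)=\int_{-1}^x|f| .
\end{equation}
On any interval, a competitor $v$ with $E_\infty\leq2$ satisfies $\D v\leq\D u$. If it has the same endpoint values as $u$, it therefore coincides with $u$. Hence $u$ is the only Absolute Minimiser for its boundary data.

\begin{example}[The singular set]\label{ex2}
Let $K\subseteq\Om$ be any non-empty compact nowhere dense set. Its measure can be arbitrarily close to $|\Om|$. In each component of $\Om\setminus K$, choose points accumulating only at those endpoints of the component which belong to $K$, and at each of them. This gives an infinite discrete set $\Sigma$ whose closure contains $K$.

By summing disjointly supported bumps with rapidly decreasing amplitudes, we find a smooth $f$ with a simple zero at each point of $\Sigma$. Take $k=2$ in \eqref{family}. Then $u$ is not twice differentiable at any point of $\Sigma$, and so it is not $C^2$ near any point of $K$.
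\end{example}

\begin{example}[The hypotheses]\label{ex3}
For $j\geq j_0$, with $j_0$ large, take disjoint intervals in $\Om$ of lengths $l_j=1/(j\log^2j)$. Let $f$ vanish off these intervals. On the $j$-th one, let it be a rescaled copy of a fixed smooth non-negative bump, with height $l_j\log j$. The heights are not summable, so $f$ has unbounded variation and $u\notin W^{2,1}$.

On the other hand, $f^2\in C^{1,\alpha}$ for every $\alpha<1$, and $f^4\in C^2$. For $k=2$, the Lagrangian \eqref{family} satisfies (H1), (H2) and (H4), and $h\in C^{1,\alpha}$ for every $\alpha<1$. For $k=4$ it is $C^2$ and strictly convex in $P$, and (H2) fails only at $P=0$.
\end{example}

Our last example is in the spirit of Descloux's \cite{De} example of best $L^p$ approximations that diverge as $p\to\infty$.

\begin{example}[Subsequences are necessary]\label{ex4}
Take $b=0$ and
\[
\sL=2-x^2+P^2+\exp(\kappa(x)\eta),
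\]
where $\kappa$ is smooth and even, with $|\kappa(x)|\leq x^2/10$. Each $E_m$ is strictly convex, so $u^m$ is unique and even. For fixed $m$, coercivity, lower semicontinuity and uniqueness show that $u^m(0)$ depends continuously on $\kappa\in C^0(\overline\Om)$. We construct $\kappa$ so that $u^m(0)$ has no limit.

Let $x_j:=4^{-j-1}$ for $j\geq1$. Let $\kappa_j$ be smooth, even and not identically zero, with $0\leq\kappa_j\leq x^2/10$ and support in $\{x_j\leq|x|\leq2x_j\}$. We claim that for the finite sum $\kappa=\sum_{j\leq i}(-1)^j\kappa_j$,
\begin{equation}\label{osc}
(-1)^iu^m(0)<-1/5\qquad\text{for all large }m .
\end{equation}
Any limit point $u$ of $(u^m)$ satisfies $E_\infty(u,\Om)\leq E_\infty(0,\Om)=3$, and hence $|u|,|\D u|\leq\sqrt2$. By Theorem \ref{thm2}, we have $|u^m|,|\D u^m|\leq2$ for large $m$. Dropping the index $m$ from $u^m$, we deduce that
\[
\big|e-3+x^2-(\D u)^2\big|\leq x^2/4,\qquad|a|\leq x^2/8 .
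\]
Let $p:=(-1)^ie^{m-1}\D u$, so that $p(0)=0$ and $2\D p=(-1)^ie^{m-1}a$. Put $\ell:=3-5x_i^2$ and $\ell_1:=3-8x_i^2$. On $(0,4x_i)$ we have $\D p\geq0$, and $e\geq\ell$ on the support of $\kappa_i$. Hence $p(4x_i)\geq c\,\ell^{m-1}$, with $c>0$ independent of $m$.

Now let $x\geq4x_i$. If $e(x)\geq\ell_1$, then $|\D u|\geq x/2$, and so $|\D p|=|p||a|/(2|\D u|)\leq|p|$. Otherwise $|\D p|\leq\ell_1^{m-1}$. By Gronwall's inequality, for large $m$,
\[
p\geq\frac c3\,\ell^{m-1}-\ell_1^{m-1}\geq2\ell_1^{m-1}\qquad\text{on }[4x_i,1).
\]
As $|\D u|\leq2$, this forces $e\geq\ell_1$, and therefore $(-1)^i\D u\geq x/2$, on $[4x_i,1)$. Since $4x_i\leq1/4$ and $(-1)^i\D u\geq0$ on $(0,1)$, we get $(-1)^iu(0)\leq-15/64$. This proves \eqref{osc}.

We now choose $\kappa_i$ and $m_i\geq i$ inductively. First take $\kappa_i$ with $\|\kappa_i\|_{C^i}\leq2^{-i}$, and so small that the inequalities $(-1)^ju^{m_j}(0)<-1/5$ persist for all $j<i$. Then choose $m_i$ according to \eqref{osc}. The infinite sum $\kappa=\sum_j(-1)^j\kappa_j$ is smooth, and its minimisers satisfy $(-1)^ju^{m_j}(0)\leq-1/5$ for every $j$. Thus $(u^m)$ does not converge, even pointwise.
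\end{example}

\end{document}
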